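\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\eps}{\varepsilon}
\newcommand{\GG}{\mathfrak G}
\newcommand{\LL}{\mathcal L}
\newcommand{\ii}{\mathbf i}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}}
\newcommand{\assum}[1]{\medskip\noindent{\bf Assumption #1.}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Log-gases on quadratic lattices without analyticity or off-criticality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

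\begin{abstract}
We prove a central limit theorem for discrete $\beta$-ensembles on linear and shifted quadratic lattices, for every $\beta>0$. The potential needs only two derivatives, and the equilibrium measure may be critical. The test functions belong to $H^1$, which is optimal in the Sobolev scale. For analytic potentials we assume nothing about the equilibrium measure: every linear statistic is asymptotically a Gaussian variable plus an independent, tight combination of particle counts. The proof combines a real-variable form of Nekrasov's equations with a coupling under which the height functions of two tilted ensembles differ by a bounded amount.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Preface}
Fix $\theta=\beta/2>0$, $q\in(0,1)$ and $u\in[0,1)$. Dimitrov and Knizel \cite{DK} introduced the probability measures
\begin{equation}\label{model}
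\PP_N(\lambda)\propto\prod_{i<j}q^{-2\theta\lambda_j}\,\mathsf h_q(\lambda_j-\lambda_i)\,\mathsf h_q(\lambda_j+\lambda_i+\log_qu)\prod_iw_N(\lambda_i),
\quad
\mathsf h_q(d)=\frac{\Gamma_q(d+1)\Gamma_q(d+\theta)}{\Gamma_q(d)\Gamma_q(d+1-\theta)},
\end{equation}
on increasing sequences with $\lambda_i\in(i-1)\theta+\Z$ and $\lambda_{i+1}-\lambda_i\geq\theta$. The second factor $\mathsf h_q$ is omitted if $u=0$. The particles sit at the points $\ell_i=q^{-\lambda_i}+uq^{\lambda_i}$ of shifted \emph{quadratic lattices}. We also allow the \emph{linear lattice} of Borodin, Gorin and Guionnet \cite{BGG}. There $\ell_i=\lambda_i/N$, and the pair interaction is $\mathsf h_1(\lambda_j-\lambda_i)$, defined with the usual Gamma function. Our subject is the limit as $N\to\infty$ of the centered linear statistics
\[
\LL_f=\sum_if(\ell_i)-\E\sum_if(\ell_i).
\]

\subsubsection{Log-gases}
For continuous log-gases, Gaussian limits of $\LL_f$ go back to Johansson \cite{Joh}. With several bands an additional discrete component appears \cite{Sh,BG}. The usual method is to linearize the loop equations and invert the resulting operator. This requires the equilibrium measure to be \emph{off-critical}: its density vanishes only at the band edges, and there like a square root. Bekerman, Lebl\'e and Serfaty \cite{BLS} allow critical points, but only for test functions that satisfy linear constraints at each of them.

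The discrete loop equations, or Nekrasov's equations, assert that a certain function is holomorphic, so they also call for analytic weights. The central limit theorems of \cite{BGG} and \cite[Theorems 1.2.5 and 5.2.7]{DK} assume an analytic weight with prescribed zeros at the walls, one off-critical band in each segment, and analytic test functions. The most general results we know of are in the monograph of Borot, Gorin and Guionnet \cite{BoGG}. It treats several repulsion intensities, obtains asymptotic expansions, and identifies the discrete Gaussian law of free filling fractions. Its results on fluctuations also rest on Nekrasov's equations and assume off-criticality.

For $\theta=1$, Breuer and Duits bounded $\Var\LL_f$ for Lipschitz $f$ and arbitrary weights \cite{BD1}. They also proved a central limit theorem whenever the recurrence coefficients converge \cite{BD2}.

\subsubsection{The $q$-Racah tiling model}
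The motivating example in \cite{DK} was a vertical section of a $q$-Racah lozenge tiling. The two-dimensional Gaussian free field conjectured there has since been established by Gorin and Huang \cite{GH} and by Duits, Duse and Liu \cite{DDL}. We are concerned here with the general theory of \eqref{model}.

\subsection{Main results}
The precise hypotheses are in Section \ref{S2}. Assumption 1 says that $q=q_N\to1$ at rate $1/N$ and that the points $\lambda_i/N$ are confined to segments $I_1,\dots,I_k$, with a fixed number of order $N$ in each. In the limit a particle at $\lambda/N=x$ has $\ell=\sigma(x)$, where $\sigma$ is analytic and increasing. Assumption 2 says that $\log(w_N(\lambda)/w_N(\lambda+1))$, as a function of $\lambda/N$, converges with one derivative to $V'$ for some potential $V$. It allows logarithmic singularities at the walls. Test functions are real and are defined on a fixed compact interval containing $\sigma(\bigcup I_j)$ in its interior.

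Our first result does not involve the equilibrium measure.

\begin{thm}\label{Tconc}
Suppose that Assumptions 1 and 2(c) hold. There is a constant $C$ such that for all large $N$
\begin{align}
\PP_N(|\LL_f|>t)&\leq Ce^{-t^2/C}&&\text{for all $t>0$ and all $f$ with $\|f'\|_\infty\leq1$},\label{tail}\\
\Var\LL_f&\leq C\|f'\|_{L^2}^2&&\text{for all $f\in H^1$}.\label{var}
\end{align}
For rational $\theta$ Assumption 2(c) is vacuous, and the bounds hold uniformly over all positive weights.
\end{thm}

The equilibrium measure has a density $0\leq\rho\leq1/\theta$. The \emph{contact set} $\Sigma$ is the set where its effective potential equals the Lagrange multiplier. The \emph{critical set} consists of the interior points of $\Sigma$ at which $\rho\in\{0,1/\theta\}$. For simplicity we first state the central limit theorem for one band. The general statement is Theorem \ref{Tmain}.

\begin{thm}\label{Tone}
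Suppose that Assumptions 1 and 2 hold with $k=1$, that $\sigma(\Sigma)$ is an interval $[a_-,a_+]$, and that the critical set has zero logarithmic capacity. Then the variables $\LL_f$, $f\in H^1$, converge jointly in distribution, with their covariances, to centered Gaussian variables with covariance
\begin{equation}\label{onecov}
\frac1{2\pi^2\theta}\int_{a_-}^{a_+}\!\!\int_{a_-}^{a_+}f_1'(s)f_2'(t)\log\left|\frac{\sqrt{(s-a_-)(a_+-t)}+\sqrt{(t-a_-)(a_+-s)}}{\sqrt{(s-a_-)(a_+-t)}-\sqrt{(t-a_-)(a_+-s)}}\right|ds\,dt.
\end{equation}
For Lipschitz test functions all joint moments converge.
\end{thm}

For $\theta=1$ and polynomial test functions, \eqref{onecov} is identified with the contour integral of \cite[Theorem 1.2.5]{DK} in \cite[Section 8.3]{DK}. The density may vanish or saturate to any order, at the edges or at countably many points inside the band, and no constraint is placed on $f$. For analytic potentials all hypotheses on the equilibrium measure disappear.

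\begin{thm}\label{Tanal}
Suppose that Assumptions 1 and 2 hold and that $e^{-V'}$ extends meromorphically to a neighborhood of each $I_j$.
\begin{enumerate}
\item There are smooth step functions $\chi_1,\dots,\chi_r$ and explicit linear functionals $c_1,\dots,c_r$ with the following property. For every $f\in H^1$, the variable $\LL_f-\sum_mc_m(f)\LL_{\chi_m}$ converges to a centered Gaussian variable and is asymptotically independent of the tight vector $(\LL_{\chi_m})_m$.
\item All the $\LL_f$ have Gaussian limits, for every sequence of weights satisfying Assumption 2 with this $V$, if and only if each $\Sigma\cap I_j$ is an interval.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{Tmain} contains \cite[Theorem 5.2.7]{DK}; see Remark \ref{Rcompare}. For smooth $V$ the hypothesis on the critical set cannot simply be dropped (Proposition \ref{Ppolar}). The class $H^1$ cannot be replaced by any $H^s$ with $s<1$ (Proposition \ref{Psob}), although for the Gaussian $\beta$-ensemble bulk test functions in $H^{1/2+\delta}$ are admissible \cite{Zh}. We do not determine the law of $(\LL_{\chi_m})_m$, which \cite{BoGG} does in the off-critical case. Nor do we obtain rates of convergence or expansions of the mean.
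\end{rem}

The main new ingredient is Proposition \ref{Pcouple}. It couples $\PP_N$ with any Lipschitz tilt of it so that the two height functions differ by a bounded amount everywhere. The coupling lets us linearize Nekrasov's equation with no bootstrap, and it shows that the response of the mean height to a tilt is \emph{bounded}. The linearized equation determines the Laplacian of the harmonic extension of this response, except at critical points. Bounded harmonic functions extend across sets of zero capacity, so the linearized operator never has to be inverted at those points.

Several of our tools are classical. Monotone couplings through Markov dynamics go back to Holley \cite{Hol}; see \cite{CH} for non-intersecting paths. What we add is a shift of the particle labels, whose effect dominates any Lipschitz tilt. Computing a Laplace transform from tilted means follows \cite{Joh}. Positive association was used to enlarge a class of test functions in \cite{GZ}.

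\subsection*{Outline}
Section \ref{S2} lists the assumptions. Section \ref{S3} proves the law of large numbers and describes the frozen regions. Section \ref{S4} constructs the coupling and proves Theorem \ref{Tconc}. Section \ref{S5} develops Nekrasov's equations for non-analytic weights, and Section \ref{S6} proves the central limit theorem. Section \ref{S7} contains the counterexamples.

\section{General setup}\label{S2}

\subsection{Definition of the system}
Put $\eps=1/N$ and $x_i=\eps\lambda_i$, so that $\ell_i=\sigma_N(x_i)$ with $\sigma_N(x)=q_N^{-Nx}+u_Nq_N^{Nx}$. On the linear lattice $\sigma_N(x)=x$. The $n$ particles are divided into $k$ consecutive groups of sizes $n_1,\dots,n_k$. A configuration $x=(x_i)$ is \emph{admissible} if
\[
\lambda_i\in(i-1)\theta+\Z,\qquad\lambda_{i+1}-\lambda_i\geq\theta,\qquad x_i\in[\alpha_j,\beta_j]\ \text{ for $i$ in group $j$}.
\]
The \emph{walls} $\alpha_j,\beta_j\geq0$ depend on $N$. The numbers $N\alpha_j$ and $N\beta_j$ lie on the lattices of the first and last particle of the group. We write $\pi(x)$ for the probability \eqref{model} of an admissible configuration. Its height function and empirical measure are
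\[
h(y)=\#\{i:x_i\leq y\},\qquad\mu_N=\eps\sum_i\delta_{x_i}.
\]

The weight is positive, and we write $w_N(\lambda+1)/w_N(\lambda)=e^{-v_N(\eps\lambda)}$ with $v_N$ defined on $\bigcup_j[\alpha_j,\beta_j-\eps]$. We call $x\to x+\eps e_i$ a \emph{unit step}. If both configurations are admissible, the functional equation of $\Gamma_q$ gives, as in \cite[Section 4.1]{DK},
\begin{equation}\label{ratio}
\begin{gathered}
r_i(x):=\frac{\pi(x+\eps e_i)}{\pi(x)}=e^{-v_N(x_i)}\prod_{l\neq i}R(x_i,x_l),\\
R(z,y)=\frac{\sigma_N(z+\eps)-\sigma_N(y)}{\sigma_N(z+\eps-\theta\eps)-\sigma_N(y)}\cdot\frac{\sigma_N(z+\theta\eps)-\sigma_N(y)}{\sigma_N(z)-\sigma_N(y)}.
\end{gathered}
\end{equation}
This is all that we use about \eqref{model}. We set $r_i(x)=0$ if the step is not admissible.

For a function $g$ let $S_g=\sum_ig(x_i)$. The \emph{tilt} $\PP_N^g$ is the probability measure proportional to $e^{S_g}\PP_N$, and $\E^g$ is its expectation.

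\subsection{Scaling and regularity assumptions}
Throughout, $N$ is large and $c,C>0$ are constants independent of $N$.

\assum{1} We have $q_N^N\to\mathtt q\in(0,1)$ and $u_N\to\mathtt u\in[0,1)$, so $\sigma_N(x)\to\sigma(x)=\mathtt q^{-x}+\mathtt u\mathtt q^x$. (On the linear lattice $\sigma(x)=x$.) There are disjoint segments $I_j=[a_j,b_j]$, with union $I$, such that $\alpha_j\to a_j$, $\beta_j\to b_j$ and $n_j/N\to\nu_j\in(0,(b_j-a_j)/\theta)$.

\medskip
Fix an interval $\Lambda$ slightly larger than the convex hull of $I$, and a thin complex neighborhood $\mathcal U$ of $\Lambda$. The functions
\[
\kappa_N(z,y)=\log\frac{\sigma_N(z)-\sigma_N(y)}{z-y}
\]
are holomorphic near the closure of $\mathcal U^2$ and converge there to the analogous function $\kappa$ built from $\sigma$. Let $R^0(z-y)$ denote $R(z,y)$ for the linear lattice. The following facts are read off from \eqref{ratio}.
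\begin{enumerate}
\item[(R1)] $R(z,y)$ is positive and increasing in $y$ on each of the ranges $y\leq z-\theta\eps$ and $y\geq z+(1+\theta)\eps$. Indeed, this holds for each of its two factors.
\item[(R2)] $R(z,y)=R^0(z-y)e^{\eps k_N(z,y)}$, where $k_N=2\theta\,\partial_1\kappa_N+O(\eps)$ has bounded derivatives.
\item[(R3)] If $|z-y|\geq2(1+\theta)\eps$, then $\displaystyle\log R(z,y)=\frac{2\theta\eps\,\sigma_N'(z)}{\sigma_N(z)-\sigma_N(y)}+O\Big(\frac{\eps^2}{|z-y|^2}\Big)$.
\end{enumerate}

Let $d(y)$ be $\eps$ plus the distance from $y$ to the nearest wall.

\assum{2} There is a continuous function $V$ on $I$ such that:
\begin{enumerate}
\item[(a)] $v_N\to V'$ in $H^1(J)$ for every compact interval $J$ in the interior of $I$;
\item[(b)] $|v_N|\leq C(1+|\log d|)$;
\item[(c)] if $\theta$ is irrational, then $v_N$ is Lipschitz and $|v_N'|\leq C/d$.
\end{enumerate}
For example, one may take $w_N(\lambda)=e^{-NV(\lambda/N)}$ with any $V\in C^{1,1}$. If $g_N$ is bounded in $C^2$ and $t_N=o(N)$, then $\PP_N^{t_Ng_N}$ again satisfies Assumption 2, with the same $V$.

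\medskip
Consider the densities $0\leq\rho\leq1/\theta$ on $I$ with mass $\nu_j$ on $I_j$. On this weakly compact convex set the functional
\[
\mathcal I[\rho]=\theta\iint\log|\sigma(y)-\sigma(t)|\rho(y)\rho(t)\,dy\,dt-\int V\rho
\]
is continuous and strictly concave \cite[Section 3.1]{DK}. From now on $\rho$ denotes its maximizer. There are Lagrange multipliers $\gamma_j$ such that the effective potential
\[
F(y)=2\theta\int\log|\sigma(y)-\sigma(t)|\rho(t)\,dt-V(y)-\gamma_j,\qquad y\in I_j,
\]
satisfies
\begin{equation}\label{EL}
\rho=0\ \text{ a.e.\ on }\{F<0\},\qquad\rho=1/\theta\ \text{ a.e.\ on }\{F>0\}.
\end{equation}
The \emph{contact set} is $\Sigma=\{F=0\}$. It meets every $I_j$, because $0<\theta\nu_j<b_j-a_j$. The components of $I\setminus\Sigma$ are called \emph{gaps}. A gap is \emph{void} if $F<0$ on it and \emph{saturated} if $F>0$ on it. It is \emph{outer} if it contains an endpoint of $I$, and \emph{inner} otherwise.

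Write $\mathcal H\rho(y)=\mathrm{p.v.}\int\rho(t)(y-t)^{-1}dt$. Then $F\in H^1(I_j)$ and
\begin{equation}\label{Fprime}
F'=2\theta\,\mathcal H\rho+Y,\qquad Y(y)=2\theta\int\partial_1\kappa(y,t)\rho(t)\,dt-V'(y).
\end{equation}
On the interior $\Sigma^\circ$ of $\Sigma$ we have $F'=0$, so $\mathcal H\rho\in H^1_{\rm loc}(\Sigma^\circ)$. Since $\rho=-\pi^{-2}\mathcal H\mathcal H\rho$ and the kernel of $\mathcal H$ is smooth off the diagonal, $\rho\in H^1_{\rm loc}(\Sigma^\circ)$. In particular $\rho$ is continuous there. The \emph{band set} is the open set $\mathcal B=\{y\in\Sigma^\circ:0<\theta\rho(y)<1\}$, and the \emph{critical set} is $\Sigma^\circ\setminus\mathcal B$.

\assum{3} The set $\Sigma$ has finitely many components, and the critical set has zero logarithmic capacity.

\section{Law of large numbers}\label{S3}
This section uses Assumptions 1, 2(a) and 2(b). Write $\pi(x)=e^{\Xi(x)}\prod_{i<l}\mathsf h_1(\lambda_l-\lambda_i)$. By (R2), uniformly over unit steps,
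\begin{equation}\label{Xi}
\Xi(x+\eps e_i)-\Xi(x)=-v_N(x_i)+2\theta\int\partial_1\kappa(x_i,t)\,\mu_N(dt)+o(1).
\end{equation}
Stirling's formula gives, for $s\geq\theta$,
\begin{equation}\label{stirling}
\log\mathsf h_1(s)=2\theta\log s+O(s^{-1}),\qquad(\log\mathsf h_1)'(s)=2\theta/s+O(s^{-2}).
\end{equation}

\subsection{Convergence of empirical measures}
The next lemma is a qualitative form of \cite[Proposition 3.1.3]{DK}.

\begin{lem}\label{LLN}
For every $\delta>0$ there is $c>0$ such that $\PP_N\big(\sup_y|\eps h(y)-\int_{-\infty}^y\rho|>\delta\big)\leq e^{-cN^2}$.
\end{lem}

\begin{proof}
Every configuration is reached from the leftmost one by $O(N^2)$ unit steps, of which $O(N)$ start in any given interval of length $\eps$. Sum \eqref{Xi} over these steps, using Assumption 2(b) near the walls. Up to an additive constant depending on $N$, we get uniformly
\[
\eps^2\Xi=\theta\iint\kappa\,d\mu_N\,d\mu_N-\int V\,d\mu_N+o(1),
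\]
where $V$ is extended continuously to $\Lambda$.

The particles are $\theta\eps$-separated. Hence every sequence of configurations has a subsequence along which $\mu_N$ tends to a density $\rho_1$ in the domain of $\mathcal I$. By separation and \eqref{stirling}, $\eps^2\log\pi(x)-C_N\to\mathcal I[\rho_1]$ along this subsequence, where $C_N$ does not depend on the configuration. Rounding the quantiles of $\rho$ gives configurations with $\mu_N\to\rho$. The lemma follows because the maximizer is unique and there are only $e^{O(N)}$ configurations.
\end{proof}

\subsection{Frozen regions}
Let each particle occupy the interval $[x_i,x_i+\theta\eps)$. The rest of $[\alpha_j,\beta_j+\theta\eps)$ is then tiled by intervals of length $\eps$, called \emph{holes}. So the configurations of group $j$ are exactly the words with prescribed numbers of the two letters ``particle'' and ``hole''.

\begin{lem}\label{Lfrozen}
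Let $J$ be a compact interval. If $F<0$ on $J\cap I_j$, then with probability at least $1-e^{-cN}$ no particle of group $j$ meets $J$. If $F>0$ on $J\cap I_j$, the same holds for holes.
\end{lem}

\begin{proof}
Fix $p\in\Sigma\cap I_j$. Given a letter that meets $J$, delete it from the word and reinsert it as close to $p$ as possible. We compute the change of $\eps\log\pi$ along any sequence of configurations with $\mu_N\to\rho$ in which the position of the letter tends to a point $y$. Suppose first that $y<p$.

\emph{Moving a particle.} The particle passes each hole in $(y,p)$ by one unit step, and the holes have limiting density $1-\theta\rho$. By \eqref{Xi} and Assumption 2(b), the change of $\eps\Xi$ tends to $\int_y^pY(1-\theta\rho)$. The factors $\mathsf h_1$ involving the moved particle contribute $\int_y^p2\theta\,\mathcal H\rho$.

The other particles in $(y,p)$ are all shifted by $-\theta\eps$. This affects only the pairs with one member in $(y,p)$ and one outside. By \eqref{stirling} these pairs contribute
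\[
-2\theta^2\int_y^p\!\int_{t\notin(y,p)}\frac{\rho(s)\rho(t)}{s-t}\,dt\,ds=-\theta\int_y^p2\theta\,\rho\,\mathcal H\rho.
\]
The limit is justified because, by separation, such pairs at distance less than $\delta$ contribute $O(\delta)$. The equality holds by antisymmetry. By \eqref{Fprime} and \eqref{EL}, the total change tends to
\[
\int_y^pF'(1-\theta\rho)=\big[\min(F,0)\big]_y^p.
\]

\emph{Moving a hole.} Now every particle in $(y,p)$ makes one unit step to the left. The same computation gives the limit $-\int_y^pF'\rho=-\theta^{-1}\big[\max(F,0)\big]_y^p$.

A move with $y>p$ is the inverse of one of these moves, so the same formulas apply. Since $F(p)=0$, the limit is $-F(y)$ for a particle and $F(y)/\theta$ for a hole, and both are positive. By compactness there are $\delta,c>0$ such that, outside the exceptional event of Lemma \ref{LLN}, the move multiplies $\pi$ by at least $e^{2cN}$. A configuration has $O(N^2)$ preimages under these moves, and the lemma follows.
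\end{proof}

\begin{cor}\label{Ccount}
Let $\Gamma$ be an inner gap, and let $\chi$ be smooth with $\chi'$ compactly supported in $\sigma(\Gamma)$. With probability at least $1-e^{-cN}$,
\[
\sum_i\chi(\ell_i)=y_N+X_\Gamma\int\chi'+o(1).
\]
Here $y_N$ is deterministic and does not depend on the weight. If $\Gamma$ is void, $X_\Gamma$ is the number of particles to the right of the support of $\chi'$. If $\Gamma$ is saturated, $X_\Gamma$ is $\theta^{-1}$ times the number $m$ of holes of the group to its left.
\end{cor}

\begin{proof}
The void case is immediate from Lemma \ref{Lfrozen}. Let $\Gamma\subset I_j$ be saturated, and suppose that there are no holes near the support of $(\chi\circ\sigma_N)'$. Up to a constant the sum then equals $\sum_{i=0}^{n_j-1}\chi\circ\sigma_N(\alpha_j+\eps m+\eps\theta i)$. Its derivative in $m$ is a Riemann sum of a smooth compactly supported function, so it equals $\theta^{-1}\int\chi'+O(\eps^2)$. Finally, $m=O(N)$.
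\end{proof}

\section{Coupling and concentration}\label{S4}
This section uses only Assumptions 1 and 2(c).

\subsection{The coupling}

\begin{prop}\label{Pcouple}
There is a constant $C$ such that the following holds for all large $N$ and all Lipschitz functions $g$ on $\Lambda$. The measures $\PP_N$ and $\PP_N^g$ can be coupled so that the height functions $h,h'$ of the two configurations satisfy
\[
\sup_y|h(y)-h'(y)|\leq C(1+\|g'\|_\infty).
\]
\end{prop}

\begin{proof}
Put $t=\|g'\|_\infty$. Let $K$ be an integer between $C_0(1+t)$ and $2C_0(1+t)$, where $C_0$ is a large constant, and let $s\in[0,1)$ be the fractional part of $\theta K$. For rational $\theta$ we choose $K$ so that $s=0$. We may assume $K<\min_jn_j$, since otherwise the trivial bound $|h-h'|\leq n$ suffices.

\step{1} Call a pair of configurations $(x,x')$ \emph{close} if
\begin{equation}\label{close}
x_i+s\eps\leq x'_{i+K}\quad\text{and}\quad x'_i+s\eps\leq x_{i+K}\qquad\text{whenever $i$ and $i+K$ are in the same group}.
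\end{equation}
A close pair has $|h-h'|\leq K$, and the pair $(x,x)$ is close. The slack in each inequality belongs to $\eps\Z$. If it is zero, we say that the two particles involved form a \emph{tight pair}. A particle belongs to at most one tight pair. Indeed, otherwise two particles of the other configuration, with labels differing by $2K$, would be at distance $2s\eps<2\theta K\eps$.

Let each configuration evolve by unit steps, to the right at rate $r_i$ (computed for its own measure) and to the left at rate $1$ whenever admissible. These chains are irreducible and are reversible for $\PP_N$ and $\PP_N^g$ respectively. We will show that for a tight pair $x'_{i+K}=x_i+s\eps$ in a close pair of configurations:
\begin{enumerate}
\item[(i)] if $x'_{i+K}$ can step left, then so can $x_i$;
\item[(ii)] the rates of stepping right satisfy $r_i(x)\leq r'_{i+K}(x')$.
\end{enumerate}
The proof applies equally with the roles of $x$ and $x'$ exchanged.

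Granting this, let the two members of each tight pair step together in each direction at the smaller of their two rates, and let all remaining steps be independent. By (i) and (ii), a tight inequality is never violated. Any other inequality has slack at least $\eps$ and involves at most one moving particle, so it is not violated either. Thus the joint chain stays among close pairs, and any of its stationary distributions is the required coupling.

\step{2} Let the tight pair lie in group $j$, and put $z=x_i$ and $d=d(z)$. The group has at least $K$ particles to the right of $x_i$ and at least $K$ to the left of $x'_{i+K}$. So both particles are at distance at least $(\theta K-1)\eps$ from the walls, and the walls block neither of them.

If $x_i$ cannot step left, then $x_{i-1}=z-\theta\eps$. Then \eqref{close} forces $x'_{i+K-1}=x'_{i+K}-\theta\eps$, which proves (i). For (ii) we may assume that $x_i$ can step right. Then $x'_{i+K+1}\geq x_{i+1}+s\eps$ shows that $x'_{i+K}$ can step right too, unless it is the last of its group, in which case nothing blocks it.

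\step{3} We bound $\log r'_{i+K}(x')-\log r_i(x)$ from below using \eqref{ratio}. The weight and the tilt contribute at least $-C\eps/d-t\eps$. This is the only use of Assumption 2(c); if $s=0$, the weights cancel exactly.

Match $x_l$ with $x'_{l+K}$ whenever $l\neq i$ and $l+K$ is in the same group as $l$. By \eqref{close}, (R1) and (R2),
\[
\log R(z+s\eps,x'_{l+K})\geq\log R(z+s\eps,x_l+s\eps)\geq\log R(z,x_l)-C\eps^2.
\]
So the matched particles contribute at least $-C\eps$.

In each group, the first $K$ particles of $x'$ and the last $K$ particles of $x$ remain. By (R1), their contribution only decreases if we move them to the left and right walls respectively. By (R3) it is therefore at least
\[
K\sum_{m=1}^k\big[\log R(z+s\eps,\alpha_m)-\log R(z,\beta_m)\big]
=K\left[2\theta\eps\,\sigma_N'(z)\int_{\mathcal T}\frac{dy}{(\sigma_N(z)-y)^2}+O\Big(\frac{\eps^2}{d^2}\Big)\right],
\]
where $\mathcal T=\R\setminus\bigcup_m[\sigma_N(\alpha_m),\sigma_N(\beta_m)]$. The set $\mathcal T$ contains an interval of fixed length next to each wall, so the integral is at least $c/d$. Since $\eps/d\leq1/(\theta K)$, the right side is at least $cK\eps/d$ once $C_0$ is large. Altogether
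\[
\log r'_{i+K}(x')-\log r_i(x)\geq\frac\eps d\,(cK-C-Ct),
\]
which is nonnegative for large $C_0$.
\end{proof}

\subsection{Proof of Theorem \ref{Tconc}}
We work with $g=f\circ\sigma_N$ and use the identity
\begin{equation}\label{parts}
S_g=\text{const}-\int_\Lambda g'(y)h(y)\,dy.
\end{equation}
If $\|g'\|_\infty\leq1$, Proposition \ref{Pcouple} gives $|\E^{tg}S_g-\E S_g|\leq C(1+|t|)$. Integrating in $t$, we obtain
\begin{equation}\label{laplace}
\log\E e^{t(S_g-\E S_g)}\leq C(1+t^2),\qquad t\in\R.
\end{equation}
Markov's inequality now gives \eqref{tail}.

The admissible configurations form a finite distributive lattice whose covering relations are the unit steps. By (R1),
\[
\pi(x+\eps e_i+\eps e_l)\,\pi(x)\geq\pi(x+\eps e_i)\,\pi(x+\eps e_l)
\]
whenever these four configurations are admissible and $i\neq l$. Multiplying such inequalities gives $\pi(x\vee x')\pi(x\wedge x')\geq\pi(x)\pi(x')$. By the FKG inequality \cite{FKG}, any two decreasing functions of the configuration have nonnegative covariance.

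Each $h(y)$ is decreasing in the configuration. So are $X=\int_\Lambda(h-\E h)\,dy$ and $e^X-e^{-X}-2X$. Therefore $\Cov(h(y),h(y'))\geq0$ and
\[
2\int_\Lambda\Cov(h(y),h(y'))\,dy'=2\Cov(h(y),X)\leq\Cov(h(y),e^X)-\Cov(h(y),e^{-X}).
\]
With $\iota(y)=y$ we have $\Cov(h(y),e^{\pm X})=\E e^{\pm X}\cdot(\E^{\mp\iota}h(y)-\E h(y))$. This is bounded uniformly in $y$, by \eqref{laplace} and Proposition \ref{Pcouple}. Thus the covariance kernel of $h$ is nonnegative with bounded row integrals. Schur's test and \eqref{parts} give \eqref{var}.\qed

\section{Nekrasov's equations}\label{S5}
In this section Assumptions 1 and 2 hold.

\subsection{Formulation}
For $z\in\mathcal U$ define
\[
A^\pm(z)=A^\pm(z;x)=\prod_i\frac{\sigma_N(z\pm\theta\eps)-\sigma_N(x_i)}{\sigma_N(z)-\sigma_N(x_i)},\qquad
\GG(z)=\int\frac{\sigma'(z)\rho(t)\,dt}{\sigma(z)-\sigma(t)}.
\]
For non-real $z$, Lemma \ref{LLN} gives $A^\pm(z)\to e^{\pm\theta\GG(z)}$ in probability. Write $\pm\eps m_i^\pm$ for the residue of $A^\pm$ at $x_i$, and put $M^\pm(\psi)=\eps\sum_im_i^\pm\psi(x_i)$. These measures are analogues of Kerov's transition and co-transition measures \cite{Ker}. By partial fractions,
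\begin{equation}\label{partial}
A^\pm(z)=E^\pm(z)\Big(1\pm\eps\sum_i\frac{\tilde m_i^\pm}{z-x_i}\Big),\qquad
\tilde m_i^\pm=\theta\prod_{l\neq i}\Big(1\pm\frac\theta{\lambda_i-\lambda_l}\Big)\geq0,\qquad\sum_i\tilde m_i^\pm=\theta n.
\end{equation}
Here $E^\pm(z)=\exp\sum_i[\kappa_N(z\pm\theta\eps,x_i)-\kappa_N(z,x_i)]$ is holomorphic in $\mathcal U$, and its modulus is bounded above and below uniformly. Also $m_i^\pm=E^\pm(x_i)\tilde m_i^\pm$. In particular $M^\pm$ are positive measures of bounded mass, and $|A^\pm(z)|\leq C/|\operatorname{Im}z|$.

Set $\varphi=e^{-V'}$ and
\[
\varphi_N(y)=e^{-v_N(y)}\,\frac{\sigma_N(y+\eps)-\sigma_N(y+\eps-\theta\eps)}{\sigma_N(y+\theta\eps)-\sigma_N(y)}\cdot\frac{\sigma_N'(y)}{\sigma_N'(y+\eps)}.
\]
Then $\varphi_N\to\varphi$ in $H^1_{\rm loc}$ in the interior of $I$. Identity \eqref{nek} below is the cancellation of residues behind \cite[Theorem 4.1.1]{DK}, stated without analyticity.

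\begin{lem}\label{Lnek}
Let $J'$ be a compact interval in the interior of $I$. If $\psi$ is supported in $J'$, then
\begin{equation}\label{nek}
\E M^-(\psi)=\E M^+\big(\varphi_N\,\psi(\cdot+\eps)\big).
\end{equation}
Moreover $\E\,\mathcal E(x)\leq C$, where $\mathcal E(x)=1+\eps\sum_{x_i\in J'}\big[(m_i^+)^2+(m_i^-)^2\big]$.
\end{lem}

\begin{proof}
Away from the walls, $m_i^\pm$ vanishes exactly when the step $x\to x\pm\eps e_i$ is not admissible. For an admissible step $x\to\hat x=x+\eps e_i$, formula \eqref{ratio} gives
\begin{equation}\label{balance}
\pi(\hat x)\,m_i^-(\hat x)=\varphi_N(x_i)\,\pi(x)\,m_i^+(x).
\end{equation}
Multiplying by $\psi(x_i+\eps)$ and summing gives \eqref{nek}.

The numbers $\delta_l=\lambda_i-\lambda_l$ are $\theta$-separated and avoid $(-1-\theta,\theta)$. Hence
\[
m_i^+(x)\,m_i^-(\hat x)\leq C\prod_{l\neq i}\Big(1+\frac{\theta(1-\theta)}{\delta_l(\delta_l+1)}\Big)\leq C.
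\]
Near $J'$ the function $\varphi_N$ is bounded above and below. So \eqref{balance} yields $\pi(x)m_i^+(x)^2\leq C\pi(\hat x)$ and $\pi(\hat x)m_i^-(\hat x)^2\leq C\pi(x)$. Summing over $x$ and $i$ gives the second claim.
\end{proof}

\subsection{An estimate for coupled configurations}
Fix compact intervals $J$ and $J'$, with $J$ in the interior of $J'$ and $J'$ in the interior of $I$. Write $z=y+\ii\eta$, and let $\mathcal D=J\times[-\eta_0,\eta_0]\subset\mathcal U$. Put
\[
T_N(z,t)=\frac{\sigma_N'(z)\sigma_N'(t)}{(\sigma_N(z)-\sigma_N(t))^2}=\frac1{(z-t)^2}+\partial_1\partial_2\kappa_N(z,t).
\]
Let $x,x'$ be two configurations with height functions $h,h'$, and let $z$ be non-real. Integration by parts gives
\begin{equation}\label{Aratio}
\frac{A^\pm(z;x')}{A^\pm(z;x)}=e^{\pm\theta\eps W_N^\pm(z)},\qquad
W_N^\pm(z)=\int_0^1\!\!\int(h-h')(t)\,T_N(z\pm\theta\eps s,t)\,dt\,ds.
\end{equation}
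The proof of the next lemma follows the standard proof of Pommerenke's theorem \cite{Pom} on integration operators with a symbol of bounded mean oscillation.

\begin{lem}\label{Lkey}
We have $\iint_{\mathcal D}|\eta|\,|A^\pm(z;x)|^2\,dy\,d\eta\leq C\mathcal E(x)$. If $\sup|h-h'|\leq K$, then
\[
N^2\iint_{\mathcal D}|\eta|\,\big|A^\pm(z;x')-A^\pm(z;x)\big|^2\,dy\,d\eta\leq C_K\big(\mathcal E(x)+\mathcal E(x')\big).
\]
\end{lem}

\begin{proof}
We drop the sign $\pm$. By \eqref{partial}, $|A|\leq C(1+|P|)$ on $\mathcal D$, where $P(z)=\eps\sum_{x_i\in J'}\tilde m_i/(z-x_i)$. Since the $x_i$ are $\theta\eps$-separated, Schur's test gives
\begin{equation}\label{Pbound}
\int_\R|P(y+\ii\eta)|^2dy=\eps^2\sum_{x_i,x_l\in J'}\frac{4\pi|\eta|\,\tilde m_i\tilde m_l}{(x_i-x_l)^2+4\eta^2}\leq C\mathcal E(x)\Big(1+\frac\eps{|\eta|}\Big).
\end{equation}
This proves the first claim. It also bounds the part of the second integral over $|\eta|\leq2\eps$, by treating the two terms separately.

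By symmetry it remains to treat $\eta>2\eps$. By \eqref{Aratio},
\[
N|A(z;x')-A(z;x)|\leq\theta|W_N(z)|\max\big(|A(z;x)|,|A(z;x')|\big).
\]
Moreover $W_N(z)=B(z)+O(K)$, where $B(z)=\int b(t)(z-t)^{-2}dt$ and $b$ is an average of translates of $h-h'$. In particular $|b|\leq K$. The term $O(K)$ is handled by the first claim.

The function $|B|$ is a constant multiple of the length of the gradient of the Poisson integral of $b$. By Fefferman's theorem \cite[Chapter VI]{Gar}, $\eta|B|^2dy\,d\eta$ is therefore a Carleson measure of norm at most $CK^2$. That is, it gives mass at most $CK^2a$ to every square of side $a$ based on the real axis. Its restriction to $\{\eta>2\eps\}$ has the same property for the half-plane $\{\eta>\eps\}$.

By \eqref{Pbound}, $P$ belongs to the Hardy space $H^2$ of that half-plane, with squared norm at most $C\mathcal E(x)$. Carleson's embedding theorem \cite[Chapter II]{Gar} gives
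\[
\iint_{\mathcal D\cap\{\eta>2\eps\}}\eta|B|^2(1+|P|^2)\,dy\,d\eta\leq CK^2\mathcal E(x).
\]
The same bound holds for $x'$, which completes the proof.
\end{proof}

To apply the lemma we use an almost analytic extension. Let $\psi\in H^1$ be supported in the interior of $J$, and let $\eta_0$ be small. Take a smooth even probability density $\vartheta$ supported in $[-1,1]$, and a smooth cutoff $\tau$ supported in $(-\eta_0,\eta_0)$ and equal to $1$ near $0$. Set
\[
\tilde\psi(y+\ii\eta)=\tau(\eta)\int\big[\psi(y+\eta s)+\ii\eta\,\psi'(y+\eta s)\big]\vartheta(s)\,ds.
\]
This function is supported in $\mathcal D$, and $\tilde\psi(\cdot+\ii\eta)\to\psi$ in $H^1$ as $\eta\to0$. Where $\tau=1$,
\[
2\bar\partial\tilde\psi=\int\psi'(y+\eta s)\big[\ii s\vartheta(s)-((\ii-s)\vartheta(s))'\big]ds,
\]
and the kernel in brackets has integral zero. Plancherel's theorem therefore gives
\begin{equation}\label{LP}
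\iint|\bar\partial\tilde\psi|^2\,\frac{dy\,d\eta}{|\eta|}\leq C\|\psi\|_{H^1}^2.
\end{equation}
For smooth $\psi$, the Cauchy--Pompeiu formula shows that
\begin{equation}\label{CP}
M^\pm(\psi)=\mp\frac1\pi\iint\bar\partial\tilde\psi\;A^\pm\,dy\,d\eta.
\end{equation}
By \eqref{LP} and Lemma \ref{Lkey}, this identity extends to $\psi\in H^1$.

\subsection{Analytic potentials}
We now check Assumption 3 for analytic potentials, using the functions $R_\rho$ and $Q_\rho$ familiar from \cite{BGG,DK}. The boundary values of $\GG$ on $I$ are
\begin{equation}\label{bdry}
\GG(y\pm\ii0)=U(y)\mp\ii\pi\rho(y),\qquad\text{where }2\theta U=F'+V'.
\end{equation}

\begin{prop}\label{Panal}
If $\varphi$ extends meromorphically to a neighborhood of each $I_j$, then Assumption 3 holds and the critical set is finite.
\end{prop}

\begin{proof}
Near $I_j$ write $\varphi=\Phi^+/\Phi^-$. We take $\Phi^\pm$ holomorphic, real on $\R$, and vanishing at $a_j,b_j$ but nowhere else on $I_j$. Let $m^\pm$ be the weak limits of the measures $\E M^\pm$ along a subsequence. By \eqref{nek}, $\Phi^-m^-=\Phi^+m^+$ on $I_j$. By \eqref{partial}, the functions $e^{\pm\theta\GG(z)}\mp\int(z-t)^{-1}m^\pm(dt)$ are holomorphic in $\mathcal U$. Set
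\[
R_\rho=\Phi^-e^{-\theta\GG}+\Phi^+e^{\theta\GG},\qquad Q_\rho=\Phi^-e^{-\theta\GG}-\Phi^+e^{\theta\GG}.
\]
It follows that $R_\rho$ and $Q_\rho^2=R_\rho^2-4\Phi^+\Phi^-$ are holomorphic near $I_j$ and real on $\R$.

If $Q_\rho^2\equiv0$, then $e^{-\theta\GG}=R_\rho/(2\Phi^-)$ is holomorphic and real on $(a_j,b_j)$. By \eqref{bdry}, $\rho$ is then identically $0$ or $1/\theta$ there, which Assumption 1 excludes. So $Q_\rho^2$ has finitely many zeros on $I_j$.

These zeros cut $I_j$ into intervals. Across each of them, $e^{-\theta\GG}=(R_\rho+Q_\rho)/(2\Phi^-)$ continues holomorphically from above and does not vanish. If $Q_\rho^2<0$ on the interval, then $\sin(\pi\theta\rho)\neq0$, so the interval lies in $\mathcal B$. If $Q_\rho^2>0$, then $e^{-\theta\GG}$ is real and $e^{-2\theta U}\neq\varphi$. In that case $F'\neq0$, and the interval contains at most one point of $\Sigma$.
\end{proof}

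\section{Central limit theorem}\label{S6}

\subsection{Main result}
Suppose that Assumptions 1--3 hold, and let $\Gamma_1,\dots,\Gamma_r$ be the inner gaps. Put $\mathcal O=\sigma(\Sigma^\circ)$ and $\Omega=(\C\setminus\R)\cup\mathcal O$. Let $G$ be the Green function of $\Omega$, normalized by $-\Delta G(\cdot,t)=2\pi\delta_t$ and extended by zero to $\R\setminus\mathcal O$.

Let $\omega_m$ be the harmonic measure of $\sigma(\Gamma_m)$ in $\Omega$. It is the bounded harmonic function with boundary values $1$ on $\sigma(\Gamma_m)$ and $0$ on the rest of $\R\setminus\mathcal O$, and we extend it to $\R$ by these values. Choose smooth functions $\chi_m$ with $\chi_m'\geq0$ compactly supported in $\sigma(\Gamma_m)$ and $\int\chi_m'=1$. By Corollary \ref{Ccount}, $\LL_{\chi_m}$ is asymptotically a centered count of particles or holes. Define
\[
c_m(f)=\int_\R f'\omega_m,\qquad f^\natural=f-\sum_{m=1}^rc_m(f)\chi_m,\qquad
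\mathcal C(f_1,f_2)=\frac1{2\pi^2\theta}\iint_{\mathcal O^2}f_1'(s)f_2'(t)G(s,t)\,ds\,dt.
\]

\begin{thm}\label{Tmain}
Suppose that Assumptions 1--3 hold, and let $f_1,\dots,f_p\in H^1$. Then $(\LL_{f_i^\natural})_{i\leq p}$ converges in distribution, with its covariances, to a centered Gaussian vector with covariance $\mathcal C(f_i,f_j)$. If the $f_i$ are Lipschitz, all joint moments converge.

The vector $(\LL_{\chi_m})_{m\leq r}$ is tight. Along any subsequence on which it converges in distribution, the two vectors converge jointly and their limits are independent.
\end{thm}

If there are no inner gaps, then $f^\natural=f$. If $\mathcal O=(a_-,a_+)$, the function $\sqrt{(z-a_-)/(a_+-z)}$ maps $\Omega$ onto the right half-plane, and this gives the kernel in \eqref{onecov}. So Theorem \ref{Tone} is a special case. Theorem \ref{Tanal}(1) and the ``if'' part of Theorem \ref{Tanal}(2) follow from Proposition \ref{Panal}.

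\subsection{Linear response}

\begin{prop}\label{Presp}
Let $f$ be smooth, $g_N=f\circ\sigma_N$ and $D_N=\E h-\E^{g_N}h$. The functions $D_N$ are uniformly bounded. For every weak-$*$ limit point $D$ there are constants $d_m$ such that
\begin{equation}\label{resp}
D\circ\sigma^{-1}=\frac1{2\pi^2\theta}\int_{\mathcal O}G(\cdot,t)f'(t)\,dt+\sum_{m=1}^rd_m\omega_m\qquad\text{a.e.}
\end{equation}
\end{prop}

\begin{proof}
Couple $x\sim\PP_N$ and $x'\sim\PP_N^{g_N}$ by Proposition \ref{Pcouple}. Then $|h-h'|\leq K$ with $K$ independent of $N$, so $|D_N|\leq K$. We work along a subsequence on which $D_N\to D$ weakly-$*$. The results of Sections \ref{S3} and \ref{S5} apply to both measures, with the same $\rho$.

\step{1} We show that $D$ is constant on each gap. Clearly $D=0$ outside $I$. On a compact part of an outer gap, Lemma \ref{Lfrozen} shows that $h$ and $h'$ equal the same deterministic function with probability tending to $1$. So $D=0$ on the outer gaps.

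Let $\zeta$ be smooth and compactly supported in $\sigma(\Gamma_m)$. By \eqref{parts} and Corollary \ref{Ccount},
\[
\int(\zeta\circ\sigma_N)'D_N=\E^{g_N}\sum_i\zeta(\ell_i)-\E\sum_i\zeta(\ell_i)\to0.
\]
Hence $D$ equals a constant $d_m$ on $\Gamma_m$.

\step{2} We linearize Nekrasov's equation. Let $J\subset\mathcal B$ be a compact interval, and let $\psi\in H^1$ be supported in its interior. Put
\[
\psi_N=\varphi_N\,\psi(\cdot+\eps),\qquad\hat\psi_N=N\big(e^{g_N(\cdot+\eps)-g_N}-1\big)\psi_N,\qquad g=f\circ\sigma.
\]
Then $\psi_N\to\varphi\psi$ and $\hat\psi_N\to\varphi\psi g'$ in $H^1$. Subtracting \eqref{nek} for $\PP_N$ from \eqref{nek} for $\PP_N^{g_N}$, we get
\begin{equation}\label{diff}
N(\E^{g_N}-\E)M^-(\psi)-N(\E^{g_N}-\E)M^+(\psi_N)=\E^{g_N}M^+(\hat\psi_N).
\end{equation}

For fixed non-real $z$, the variable $W_N^\pm(z)$ in \eqref{Aratio} is bounded. Its expectation tends to
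\[
W(z)=\int\frac{\sigma'(z)\sigma'(t)}{(\sigma(z)-\sigma(t))^2}D(t)\,dt.
\]
Also $A^\pm(z)$ is bounded and converges in probability to $e^{\pm\theta\GG(z)}$. Therefore, pointwise off $\R$,
\[
N(\E^{g_N}-\E)A^\pm\to\pm\theta e^{\pm\theta\GG}W,\qquad\E^{g_N}A^+\to e^{\theta\GG}.
\]
By Lemmas \ref{Lnek} and \ref{Lkey} and Jensen's inequality, these sequences are bounded in $L^2(\mathcal D,|\eta|\,dy\,d\eta)$. So they converge weakly in that space. By \eqref{LP} and \eqref{CP} we may pass to the limit in \eqref{diff}:
\begin{equation}\label{limit}
\theta\iint\Big[\bar\partial\tilde\psi\;e^{-\theta\GG}-\bar\partial\widetilde{(\varphi\psi)}\;e^{\theta\GG}\Big]W\,dy\,d\eta=\iint\bar\partial\widetilde{(\varphi\psi g')}\;e^{\theta\GG}\,dy\,d\eta.
\end{equation}

\step{3} We move \eqref{limit} to the real axis. Let $Z$ be holomorphic off $\R$ and in $L^2(\mathcal D,|\eta|\,dy\,d\eta)$. Stokes' formula gives
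\[
\iint\bar\partial\tilde\psi\;Z\,dy\,d\eta=\frac1{2\ii}\lim_{\delta\downarrow0}\int\big[(\tilde\psi Z)(y+\ii\delta)-(\tilde\psi Z)(y-\ii\delta)\big]dy.
\]
Since $\rho\in H^1$ near $J$, the limits \eqref{bdry} hold in $H^1(J)$. Up to a holomorphic term, $W$ is the derivative of the Cauchy transform of a function in $L^2$. So $W(\cdot\pm\ii\delta)$ converges in $H^{-1}(J)$ to some $W_\pm$.

On $J$ we have $F'=0$, that is, $\varphi=e^{-2\theta U}$. Hence at $y\pm\ii0$
\[
e^{-\theta\GG}=e^{-\theta U}e^{\pm\ii\pi\theta\rho},\qquad\varphi e^{\theta\GG}=e^{-\theta U}e^{\mp\ii\pi\theta\rho}.
\]
With $\xi=\psi e^{-\theta U}\sin(\pi\theta\rho)$, equation \eqref{limit} becomes
\[
\theta\,\langle\xi,W_++W_-\rangle=-\int\xi g'.
\]
The function $e^{-\theta U}\sin(\pi\theta\rho)$ belongs to $H^1(J)$ and is bounded below on $J$. So $\xi$ can be any smooth function supported in the interior of $J$. We conclude that, as distributions,
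\begin{equation}\label{jump}
W_++W_-=-\theta^{-1}(f\circ\sigma)'\qquad\text{on }\mathcal B.
\end{equation}

\step{4} Let $\mathsf u$ be the Poisson extension of $D\circ\sigma^{-1}$ to both half-planes, so that $|\mathsf u|\leq K$. Its distributional Laplacian is supported on $\R$ and equals twice its upward normal derivative there. In the upper half-plane, the vertical derivative of $\mathsf u$ at the point $\sigma(z)$ is $\pi^{-1}\operatorname{Re}(W(z)/\sigma'(z))$. So \eqref{jump} says that $-\Delta\mathsf u$ is the measure $(\pi\theta)^{-1}f'(t)\,dt$ on $\sigma(\mathcal B)$.

Let $\mathsf u_0$ be the right side of \eqref{resp}, viewed as a function on $\Omega$. It is bounded, and $-\Delta\mathsf u_0$ is the measure $(\pi\theta)^{-1}f'(t)\,dt$ on $\mathcal O$. By Weyl's lemma, $\mathsf u-\mathsf u_0$ is harmonic in $\Omega$ off the image of the critical set. That image is relatively closed and has zero capacity. Since $\mathsf u-\mathsf u_0$ is bounded, it extends harmonically to $\Omega$ \cite[Section 3.6]{Ran}.

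By Step 1, $\mathsf u-\mathsf u_0$ tends to $0$ at all but finitely many points of $\partial\Omega$. The extended maximum principle \cite[Section 3.6]{Ran} gives $\mathsf u=\mathsf u_0$. Taking boundary values on $\R$ proves \eqref{resp}.
\end{proof}

\subsection{Concluding the proof of Theorem \ref{Tmain}}
Let $f$ be smooth. For $t\in\R$ and $s\in\R^r$ put
\[
\Psi_N(t,s)=\log\E\exp\Big(t\LL_{f^\natural}+\sum_ms_m\LL_{\chi_m}\Big).
\]
By \eqref{parts}, $\partial_t\Psi_N(t,s)=\int(f^\natural\circ\sigma_N)'D_N$, where $D_N$ corresponds to the test function $tf^\natural+\sum_ms_m\chi_m$. The derivative of that test function equals $tf'$ on $\mathcal O$. Since $\int\chi_l'\omega_m=\delta_{lm}$, we also have $\int(f^\natural)'\omega_m=0$ for every $m$. So the unknown constants $d_m$ in \eqref{resp} drop out, and every limit point of $\partial_t\Psi_N(t,s)$ equals $t\,\mathcal C(f,f)$.

Proposition \ref{Pcouple} bounds $\partial_t\Psi_N$ locally uniformly in $t$. By bounded convergence,
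\[
\Psi_N(t,s)-\Psi_N(0,s)\to\tfrac12t^2\,\mathcal C(f,f)\qquad\text{for all $t$ and $s$}.
\]
By \eqref{tail}, the vector $(\LL_{\chi_m})$ is tight, and its Laplace transform converges whenever its law does. This proves the convergence and the independence for one smooth $f$. The case of several smooth functions follows by linearity.

The map $f\mapsto f^\natural$ and the form $\mathcal C$ are continuous on $H^1$, and smooth functions are dense. So \eqref{var} extends the conclusion, including the convergence of covariances, to $H^1$. For Lipschitz test functions, \eqref{tail} gives the convergence of all moments.\qed

\begin{rem}\label{Rcompare}
Assumption 2(c) may fail near an endpoint $a$ of $I$ that is not in $\Sigma$. To see this, replace $v_N$ within distance $\delta$ of $a$ by its value at distance $\delta$. For small $\delta$ this changes neither $\rho$ nor $\Sigma$. By Lemma \ref{Lfrozen} the two ensembles are within $2e^{-cN}$ in total variation, so Theorem \ref{Tmain} passes from one to the other.

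With this relaxation, Assumptions 1--6 of \cite{DK} imply ours, along any subsequence on which the filling fractions converge. There $e^{-v_N}$ equals $\Phi_N^+/\Phi_N^-$ up to a smooth factor tending to $1$, and $\Phi_N^\pm=\Phi^\pm+O(N^{-1})$ are holomorphic. Their Assumptions 2 and 5 exclude zeros of $\Phi^\pm$ inside the segments, which gives (a). Near a zero of order $m$ at an endpoint, (b) follows from the expansion when $d\geq N^{-1/(2m)}$. For smaller $d$ it follows from the bound $|v_N|\leq C\log N$, which their Assumption 2 implies.

Their Assumption 5 says that $Q_\rho^2$ has exactly two zeros on each segment, both simple. By the proof of Proposition \ref{Panal}, there are then no inner gaps and no critical points. It also follows that $\Phi^+\Phi^-$ has only a simple zero at any endpoint in $\Sigma$. Their Assumption 6 places the corresponding zero of $\Phi_N^\pm$ at the wall, which gives (c) there.
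\end{rem}

\section{Sharpness of the assumptions}\label{S7}
The first result completes the proof of Theorem \ref{Tanal}.

\begin{prop}\label{Pgap}
Suppose that Assumptions 1 and 2 hold and that $\Gamma$ is an inner gap, with step function $\chi$ as in Section \ref{S6}. There is a sequence $t_N=o(N)$ such that, after tilting by $t_N\chi\circ\sigma_N$, every subsequential limit of $\LL_\chi$ is non-constant and supported in $a(\Z+\frac12)$. Here $a=1$ if $\Gamma$ is void and $a=1/\theta$ if $\Gamma$ is saturated.
\end{prop}

\begin{proof}
Suppose that $\Gamma=(p,p')\subset I_j$ is void. Then $\rho$ has mass in $I_j$ on at least one side of $\Gamma$, say the left. Let $p''\leq p$ be the last point of its support on that side. By \eqref{EL}, $F(p'')=F(p')=0$.

Fix $\delta>0$. Moving a small amount of mass from near $p''$ to a part of $\Gamma$ near $p'$ increases $\mathcal I[\rho]+\delta\int(\chi\circ\sigma)\rho$. So $\rho$ does not maximize this functional, and its maximizer gives $\chi\circ\sigma$ a strictly larger integral. If the mass lies on the right, we use $-\delta$. If $\Gamma$ is saturated, we argue in the same way with $1/\theta-\rho$.

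By Lemma \ref{LLN}, for a suitable sign the tilt by $\pm\delta N\chi\circ\sigma_N$ changes the mean of $\sum_i\chi(\ell_i)$ by order $N$. Choose $\delta=\delta_N\to0$ so slowly that the change still tends to infinity. By continuity there is $|t_N|\leq\delta_NN$ for which the mean lies in $y_N+a(\Z+\frac12)$, with $y_N$ as in Corollary \ref{Ccount}. That corollary shows that the limits of $\LL_\chi$ are supported in $a(\Z+\frac12)$. They are centered by \eqref{tail}, and hence they are not constant.
\end{proof}

In the next two examples $k=1$, all marked points lie in the interior of $I$, and all densities have mass $\nu_1$. Write $\mathcal P\rho(y)=2\theta\int\log|\sigma(y)-\sigma(t)|\rho(t)\,dt$.

\begin{prop}\label{Ppolar}
There are a smooth $V$, whose contact set is an interval, and two sequences of weights satisfying Assumption 2 with this $V$, for which $\Var\sum_i\ell_i$ has different limits.
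\end{prop}

\begin{proof}
Take $p<p_1<p_2$. For $i=1,2$, let $\rho_i<1/\theta$ be a smooth density that is positive exactly on $(p,p_i)$. Let $\zeta_i\geq0$ be smooth and vanish exactly on $[p,p_i]$. Put $V=\mathcal P\rho_1+\zeta_2$.

For $\delta\in(0,1)$, the potentials $V+\delta\zeta_1$ and $\mathcal P((1-\delta)\rho_1+\delta\rho_2)+\zeta_2$ have contact sets $[p,p_1]$ and $[p,p_2]$, and empty critical sets. By Theorem \ref{Tone}, the limiting variances are $(\sigma(p_i)-\sigma(p))^2/(16\theta)$ for $i=1,2$. Both potentials tend to $V$ in $C^\infty$ as $\delta\to0$. It remains to let $\delta=\delta_N\to0$ sufficiently slowly.
\end{proof}

\begin{prop}\label{Psob}
Let $\theta$ be irrational and $1/2<s<1$. There are ensembles satisfying Assumptions 1--3, with smooth $V$, and a function $f\in H^s$ such that $\limsup_N\Var\LL_f=\infty$.
\end{prop}

\begin{proof}
Take $p_1<p_2<p_3<p_4$. Let $\rho\leq1/\theta$ be a smooth density that is positive exactly on $(p_1,p_4)$ and equals $1/\theta$ exactly on $[p_2,p_3]$. Put $V=\mathcal P\rho+\zeta$, where the smooth function $\zeta$ is positive outside $[p_1,p_4]$, negative on $\Gamma=(p_2,p_3)$, and zero elsewhere. Then Assumption 3 holds and $\Gamma$ is a saturated inner gap. Tilt the weights as in Proposition \ref{Pgap}. The number $m$ of holes to the left of $\Gamma$, once centered, is then tight and has only non-constant limits.

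Let $\zeta_0\geq0$ be a nonzero smooth function compactly supported in $\Gamma$, and put $g_N(y)=\zeta_0(y)e^{2\pi\ii Ny/\theta}$. With probability tending to $1$, every particle in the support of $\zeta_0$ has $\lambda_i\in N\alpha_1+m+\theta\Z$. On this event
\[
S_{g_N}=\frac N\theta\Big(\int\zeta_0\Big)e^{2\pi\ii(N\alpha_1+m)/\theta}+o(N).
\]
Since $\theta$ is irrational, $m\mapsto e^{2\pi\ii m/\theta}$ is injective. Hence $\E|S_{g_N}-\E S_{g_N}|^2\geq cN^2$. On the other hand, $\|g_N\circ\sigma_N^{-1}\|_{H^s}=O(N^s)$. So the linear maps $f\mapsto\LL_f$ from $H^s$ to $L^2(\PP_N)$ have unbounded norms, and the uniform boundedness principle provides $f$.
\end{proof}

\end{document}
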